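\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AMD}{\mathrm{AMD}}
\newcommand{\dist}{\operatorname{dist}}

\title{Nekhoroshev estimates for the planetary problem with arbitrary mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that the semi-major axes of a system of $N$ planets are stable over exponentially long times whatever the ratios of the planetary masses are, as long as the osculating ellipses stay away from crossing and from degenerating. Null masses are allowed. The only small parameter is the largest planetary mass multiplied by the squared ratio of the extreme mean motions, and no constant depends on the masses or on the semi-major axes. The proof combines periodic averaging of vector fields with a bound on weighted projections, which takes over the role of energy conservation. The same argument applies to a sum of convex rotators whose weakest convexity is $\chi$, under a perturbation of size $\eps$. Stability holds as soon as $\eps\ll\chi^2$, with a radius of confinement close to $\sqrt\eps/\chi$. An example shows that this threshold and this radius are optimal.

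\section{Introduction}
Laplace and Lagrange found that, at first order in the planetary masses, the semi-major axes of the planets have no secular variation. Their statement has two rigorous descendants. KAM theory gives perpetual stability on a set of positive measure \cite{Arn63,Fej04,CP11}. Nekhoroshev's theorem \cite{Nek77} gives stability on an open set, over times which are exponentially long in an inverse power of the masses.

For a convex integrable Hamiltonian, the latter theorem can be proved by studying resonances of all multiplicities \cite{Nek77,BGG85,Pos93}, or by Lochak's method \cite{Loc92}. Lochak averages along a periodic flow, where no small divisors occur, and then confines the actions by convexity and conservation of energy. Both methods give the exponent $1/(2N)$ for $N$ frequencies (see \cite{ZZ17} for later improvements). Niederman applied the second one to the planetary problem \cite{Nie96}. Barbieri and Niederman \cite{BN20} sharpened it for three bodies. Building on \cite{Fas90,Pos99}, they estimate vector fields in anisotropic norms and not only Hamiltonians.

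In the planetary theorems of \cite{Nek77,Nie96} the masses are comparable: the constants depend on their ratios and degenerate with them. This restriction comes from the confinement mechanism. Let the mass of the Sun be $1$, and let $\eps$ and $m'$ be the two largest planetary masses. Conservation of energy leads at best to an inequality of the form
\begin{equation}\label{energy}
\sum_j m_j\,(\Delta a_j)^2\lesssim \eps\, m' ,
\end{equation}
which says nothing about a body lighter than $\eps m'$. Mercury is such a body, and so is every asteroid.

Some limiting cases have been studied. The restricted circular three-body problem is treated in \cite{BN20}, and asteroids perturbed by planets with prescribed motions in \cite{GM97}. Bounemoura proved exponential estimates for convex systems with a Diophantine quasi-periodic forcing \cite{Bou16}. However, the heavy planets may be resonant or chaotic, and there may be many intermediate scales of mass. We know of no result which covers this general situation.

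Convexity also degenerates when the semi-major axes are widely separated. Clarke, Fejoz and Guardia \cite{CFG} constructed four-body motions of this kind along which a semi-major axis does drift. In \cite[\S1.3]{CFG} they discuss a toy model with a perturbation of size $\eps$ and a convexity of size $\eps^\alpha$. It is stable for $\alpha=0$ and unstable for $\alpha=1$, which raises the question of where the transition takes place for general perturbations.

This paper has the following aims.
\begin{enumerate}
\item We remove every assumption on the mass ratios. Let $n_{\max}$ and $n_{\min}$ be the extreme mean motions, and put $\mu=\eps\,(n_{\max}/n_{\min})^2$. We show that the relative variation of each semi-major axis is $O(\mu^{1/(N+1)})$ during $\exp(c\mu^{-1/(N(N+1))})$ revolutions of the outermost planet, unless the ellipses first come close to crossing or to degenerating (Theorem \ref{main}). Resonant, eccentric, inclined and retrograde orbits are all allowed.
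\item We show that this proviso is automatically satisfied for one giant planet together with arbitrarily light planets of comparable masses, if the angular momentum deficit is small enough.
\item For sums of convex rotators we show that the transition takes place at $\alpha=1/2$ in every dimension $N\ge3$, and that the radius of confinement is essentially $\eps^{1/2-\alpha}$ (Theorems \ref{weak} and \ref{example}).
\end{enumerate}

Our starting point is the scheme of \cite{BN20}. When periodic averaging is carried out on vector fields alone, it does not see the mass ratios, because the acceleration of a planet stays bounded as its own mass goes to zero. It shows that the actions can only drift along a certain subspace, which does depend on the masses. We then replace \eqref{energy} with the observation that such a drift detunes the resonance at a rate which is bounded below \emph{independently of the masses}. This rests on the boundedness of weighted projections, a fact known in numerical linear algebra and optimization \cite{Ste89,BT90}.

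The other ingredients are borrowed. Averaging along several periodic flows is used in \cite{Nie04,BN12}, and their selection by lattice duality in \cite{BF13}. The induction on the multiplicity of resonances goes back to \cite{Nek77,BGG85}, and normal forms without global action-angle coordinates to \cite{Fas95}.

Two limitations should be stated. In general the result is conditional on the ellipses not crossing, as it has to be, since secular effects can excite the eccentricity of a light body \cite{Koz62}. Moreover, our exponent of time is smaller than the classical one for comparable masses, and we do not claim that it is optimal. We make no attempt to compute the constants.

Section \ref{notations} fixes the notations. Section \ref{planetary} deals with the planetary problem, and Section \ref{weakly} with weakly convex systems. Section \ref{examples} contains the example of instability. Three auxiliary lemmas are proved in the appendices.

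\section{Notations}\label{notations}
For a vector $x$ we write $|x|=\max_j|x_j|$ and $|x|_1=\sum_j|x_j|$. We put $\T=\R/2\pi\Z$. The Hamiltonian vector field of $g$ is $X_g$. The Lie bracket is $[U,V]=DV\,U-DU\,V$, so that $\frac{d}{dt}(\Phi^t)^*V=(\Phi^t)^*[U,V]$ if $\Phi^t$ is the flow of $U$.

\begin{definition}
Let $\mathcal M$ be a real-analytic symplectic manifold with an analytic action $\Theta$ of $\T^N$. Suppose that its generators $\partial_{\theta_1},\dots,\partial_{\theta_N}$ are the Hamiltonian vector fields of $w_1I_1,\dots,w_NI_N$, where the $w_j$ are positive numbers and the $I_j$ are invariant functions. A \emph{weighted system} is an analytic Hamiltonian of the form
\[
H=\sum_{j=1}^N w_j\,h_j(I_j)+f .
\]
We put $W=\operatorname{diag}(w_j)$, $\omega_j=h_j'$ and $X_0=\sum_j\omega_j(I_j)\partial_{\theta_j}$, so that $X_H=X_0+X_f$.
\end{definition}

By the antisymmetry of the Poisson bracket, every function $g$ satisfies
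\begin{equation}\label{noether}
W X_g^{I}=-\partial_\theta g ,
\end{equation}
where $X^I$ denotes the derivative of $I$ along $X$.

\begin{definition}
Let $0<\kappa,s\le1$ and $\mu>0$. A set $\mathcal Z\subset\mathcal M$ is \emph{$(\kappa,s,\mu)$-admissible} if the following conditions hold.
\begin{itemize}
\item[(H1)] Each $I_j(\mathcal Z)$ lies in an interval $\mathcal I_j$, and $\omega_j$ is holomorphic with $|\omega_j'|\le1/\kappa$ on the complex $s$-neighbourhood of $\mathcal I_j$. Either $\omega_j'\ge\kappa$ on $\mathcal I_j$ for all $j$, or $\omega_j'\le-\kappa$ on $\mathcal I_j$ for all $j$.
\item[(H2)] Each $z\in\mathcal Z$ has an invariant neighbourhood with analytic coordinates $(I,\theta,y)$, $\theta\in\T^N$, such that $y(z)=0$ and $\Theta$ acts by translating $\theta$. These coordinates range over the real points of
\[
\{|I-I(z)|<s,\ |\Im\theta|<s,\ |y|<s\},
\]
and the components of $X_f$ extend holomorphically to this set, with modulus at most $\mu$.
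\end{itemize}
\end{definition}

Nothing is assumed on the weights $w_j$, on the size of $\omega$, or on the size of the function $f$.

\begin{definition}
Fix $I^*\in I(\mathcal Z)$ and $0<\rho\le s/4$, and let $\mathcal Z_*=\{z\in\mathcal Z:|I(z)-I^*|<\rho\}$. For $z\in\mathcal Z_*$ and $0<\sigma\le3$ we set, in the coordinates attached to $z$,
\[
\mathcal D_\sigma(z)=\{|I-I^*|<\sigma\rho,\ |\Im\theta|<\sigma s/3,\ |y|<\sigma s/3\}.
\]
The union of the real parts of these domains is an invariant open set $\mathcal U_\sigma\subset\mathcal M$. If a vector field $X$ on $\mathcal U_\sigma$ extends holomorphically to every $\mathcal D_\sigma(z)$, its \emph{anisotropic norm} is
\[
\|X\|_\sigma=\sup_{z\in\mathcal Z_*}\ \sup_{\mathcal D_\sigma(z)}\ \max\Big\{\frac{|X^I|}{\rho},\ \frac{3|X^\theta|}{s},\ \frac{3|X^y|}{s}\Big\}.
\]
\end{definition}

All vector fields below are defined on $\mathcal M$ by formulas which involve no coordinates. The charts are used only for estimates, so there is nothing to patch together. Cauchy's inequality on complex lines gives
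\begin{equation}\label{bracket}
\|[U,V]\|_{\sigma-\alpha}\le\frac2\alpha\|U\|_\sigma\|V\|_\sigma .
\end{equation}
If $\|Y\|_\sigma\le\alpha/2$ and $|t|\le1$, the flow $\Phi^t$ of $Y$ maps $\mathcal D_{\sigma-2\alpha}(z)$ into $\mathcal D_{\sigma-\alpha}(z)$. On the latter set the operator norm of $DY$ is at most $1/2$. Hence that of $(D\Phi^t)^{-1}$ is at most $e^{1/2}$, and
\begin{equation}\label{pull}
\|(\Phi^t)^*V\|_{\sigma-2\alpha}\le2\|V\|_{\sigma-\alpha}.
\end{equation}

\begin{definition}
For $p\in\Z^N$ and a function or vector field $F$, we set
\[
A_pF=\frac1{2\pi}\int_0^{2\pi}\Theta_{\tau p}^*F\,d\tau,\qquad
S_pF=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)\,\Theta_{\tau p}^*F\,d\tau .
\]
\end{definition}

These operators commute with one another and with the map $g\mapsto X_g$. Their norms for $\|\cdot\|_\sigma$ are at most $1$ and $2$ respectively. An integration by parts gives
\begin{equation}\label{homological}
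[p\cdot\partial_\theta,S_pF]=F-A_pF .
\end{equation}

\section{The spatial planetary problem}\label{planetary}
\subsection{Hamiltonian framework}
The Sun has mass $1$, the gravitational constant is $1$, and the $N\ge2$ planets have masses $m_j\in[0,1]$. We use canonical heliocentric variables \cite{LR95}. Thus $r_j\in\R^3$ is the position of the $j$-th planet relative to the Sun, and $\beta_jv_j$ is its barycentric momentum, where $M_j=1+m_j$ and $\beta_j=m_j/M_j$. The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_j\beta_j\Big(\frac{\|v_j\|^2}2-\frac{M_j}{\|r_j\|}\Big)+\sum_{i<j}\Big(\beta_i\beta_j\,v_i\cdot v_j-\frac{m_im_j}{\|r_i-r_j\|}\Big),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm, and the symplectic form is $\sum_j\beta_j\,dv_j\wedge dr_j$. The equations of motion are
\begin{equation}\label{motion}
\dot r_j=v_j+\sum_{i\ne j}\beta_iv_i,\qquad
\dot v_j=-M_j\frac{r_j}{\|r_j\|^3}-M_j\sum_{i\ne j}m_i\frac{r_j-r_i}{\|r_j-r_i\|^3}.
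\end{equation}
They remain meaningful when some masses vanish, and then describe restricted problems.

Let $\mathcal E_j$ be the Keplerian ellipse determined by $(r_j,v_j)$ and the central mass $M_j$. We denote by $a_j$, $e_j$ and $n_j=M_j^{1/2}a_j^{-3/2}$ its semi-major axis, eccentricity and mean motion. For $0<\delta<1$, a configuration is called \emph{$\delta$-regular} if all the orbits are elliptic and
\[
e_j\le1-\delta,\qquad \dist(\mathcal E_i,\mathcal E_j)\ge\delta\max\{a_i,a_j\}\quad(i\ne j).
\]
A superscript $0$ denotes a value at time $t=0$. We put
\[
\eps=\max_jm_j,\quad n_{\min}=\min_jn_j^0,\quad \nu_j=\frac{n_j^0}{n_{\min}},\quad \nu=\max_j\nu_j,\quad \mu=\eps\nu^2 .
\]
Finally, let $\Lambda_j=\beta_j\sqrt{M_ja_j}$. The total angular momentum $\mathcal C=\sum_j\beta_j\,r_j\times v_j$ is conserved, and the angular momentum deficit is $\AMD=\sum_j\Lambda_j-\|\mathcal C\|$ (see \cite{Las97}).

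\subsection{Analyticity widths, convexity and initial estimates}
Assume for now that all masses are positive. Let $\mathcal M$ be the open set on which the $\mathcal E_j$ are nondegenerate and pairwise disjoint ellipses. The torus $\T^N$ acts on $\mathcal M$ by shifting the mean anomalies. We measure time in units of $1/n_{\min}$, that is, we divide \eqref{ham} by $n_{\min}$, and we set
\[
L_j=\sqrt{a_j/a_j^0},\qquad I_j=\nu_j(L_j-1),\qquad w_j=\Lambda_j^0/\nu_j .
\]
Then $w_jI_j=\Lambda_j-\Lambda_j^0$ generates the $j$-th circle. The Keplerian part of the Hamiltonian becomes $\sum_jw_jh_j(I_j)$, with
\[
h_j(I_j)=-\frac{\nu_j^2}{2}\Big(1+\frac{I_j}{\nu_j}\Big)^{-2},\qquad \omega_j(I_j)=\nu_j\Big(1+\frac{I_j}{\nu_j}\Big)^{-3}.
\]
So the planetary problem is a weighted system.

\begin{lemma}[Initial estimates]\label{initial}
There are $s,C>0$, depending only on $N$ and $\delta$, such that the set $\mathcal Z$ of $\delta$-regular configurations with $|I|\le1/4$ is $(1/48,s,C\mu)$-admissible.
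\end{lemma}

\begin{proof}
We have $\omega_j'=-3(1+I_j/\nu_j)^{-4}$ and $\nu_j\ge1$. Hence (H1) holds with $\mathcal I_j=[-1/4,1/4]$ and any $s\le1/4$.

Write $r_j=a_j^0\hat r_j$ and $v_j=n_j^0a_j^0\hat v_j$. Then $(\hat r_j,\hat v_j)$ describes a Kepler problem with unit central mass and semi-major axis $L_j^2$. Given $z\in\mathcal Z$, we use for each planet the Poincar\'e variables $(L_j,\theta_j,y_j)\in\R_+\times\T\times\R^4$ of this problem. We refer them to the oriented plane of its own ellipse at $z$, and we translate $y_j$ so that $y_j(z)=0$. These are analytic coordinates, also at zero eccentricity and inclination.

At $z$ we have $3/4\le L_j\le5/4$, $e_j\le1-\delta$, and zero inclination. By compactness, the map $(L_j,\theta_j,y_j)\mapsto(\hat r_j,\hat v_j)$ extends holomorphically to a complex neighbourhood of the ellipse whose width $s$ depends only on $\delta$. There the map, its differential and the inverse of its differential are bounded in terms of $\delta$. Note that $|I_j-I_j(z)|<s$ implies $|L_j-L_j(z)|<s$.

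On the product of these neighbourhoods, $r_j-r_i$ is within $Cs\max\{a_i^0,a_j^0\}$ of a real vector of length at least $\frac\delta2\max\{a_i^0,a_j^0\}$. For $s$ small, the real points therefore lie in $\mathcal M$, and the mutual forces in \eqref{motion} are holomorphic and bounded by $C\eps(a_j^0)^{-2}$. So, in the new time, the perturbation contributes at most
\[
\frac{C\eps}{n_{\min}\,n_j^0(a_j^0)^3}\le C\eps\nu
\qquad\text{and}\qquad
C\eps\max_i\frac{n_i^0a_i^0}{n_{\min}\,a_j^0}\le C\eps\nu
\]
to the derivatives of $\hat v_j$ and $\hat r_j$ respectively. The components of $X_f$ along $L_j$, $\theta_j$ and $y_j$ are thus $O(\eps\nu)$, and its component along $I_j$ is $O(\eps\nu^2)$.
\end{proof}

\subsection{Stability over exponentially long times}
We can now state the main result.

\begin{theorem}[Stability for the whole system]\label{main}
For $N\ge2$ and $0<\delta<1$ there are $c,C>0$, depending only on $N$ and $\delta$, with the following property. Consider any masses $m_j\ge0$ and any solution of \eqref{motion} with $0<\mu\le c$, and put
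\[
t_{\max}=\frac1{n_{\min}}\exp\Big(c\,\mu^{-\frac1{N(N+1)}}\Big).
\]
\begin{enumerate}
\item[(i)] If the solution is $\delta$-regular on $[0,\bar t\,]$, with $\bar t\le t_{\max}$, then
\begin{equation}\label{axes}
\Big|\frac{a_j(t)}{a_j^0}-1\Big|\le \frac{C}{\nu_j}\,\mu^{\frac1{N+1}}\qquad(0\le t\le\bar t,\ \ 1\le j\le N).
\end{equation}
\item[(ii)] Suppose that the masses are positive, and let $m'$ be the second largest of them. Suppose that the $a_j^0$ lie in $[\delta,1]$ and differ pairwise by at least $4\delta$, and that
\begin{equation}\label{amd}
\AMD^0+m'\eps^{\frac1{N+1}}\le c\,\min_jm_j .
\end{equation}
Then the solution is $\delta$-regular on the whole of $[0,t_{\max}]$. On this interval \eqref{axes} holds, and $m_je_j^2\le C\big(\AMD^0+m'\eps^{1/(N+1)}\big)$.
\end{enumerate}
\end{theorem}

In (ii) the ratio $m'/\eps$ may be arbitrarily small. We treat the actions first and the eccentricities afterwards.

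\subsubsection{Confinement of the actions}
Here $H$ is any weighted system and $\mathcal Z$ is a $(\kappa,s,\mu)$-admissible set. All constants depend only on $N$, $\kappa$ and $s$. In particular, they do not depend on the weights.

\begin{theorem}[Stability of the action variables]\label{actions}
There are $c,C,K_0>0$ such that the following holds. Let $K\ge K_0$ satisfy
\[
R:=\sqrt\mu\,K^{N(N+1)/2}\le c .
\]
If an orbit stays in $\mathcal Z$ during $[0,\bar t\,]$, with $\bar t\le e^{cK}$, then $|I(t)-I(0)|\le CR$ on this interval. If moreover $|\omega(I(0))|\ge1$, then $|I(t)-I(0)|\le CRK^{-N}$.
\end{theorem}

The proof starts with a normal form. Let $I^*\in I(\mathcal Z)$ and $\omega^*=\omega(I^*)$. Suppose that
\begin{equation}\label{setting1}
K\ge K_0,\qquad \sqrt\mu\le\rho\le s/4,\qquad T=\frac1{K\rho},
\end{equation}
and that we are given $p_1,\dots,p_q\in\Z^N$ and $T_1,\dots,T_q\in\R$, $1\le q\le N$, with
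\begin{equation}\label{setting2}
|T_i|\le T,\qquad |p_i-T_i\omega^*|\le1/K .
\end{equation}
Thus the $p_i/T_i$ are periodic frequency vectors close to $\omega^*$. We write $A=A_{p_1}\cdots A_{p_q}$ and $\eta=\mu/\rho$. Then
\begin{equation}\label{eta}
\|X_f\|_3\le\eta,\qquad T\eta=\frac{\mu}{K\rho^2}\le\frac1K .
\end{equation}

\begin{lemma}[Resonant normal form]\label{normal}
Assume \eqref{setting1} and \eqref{setting2}, with $K_0$ large enough. There is a symplectic map $\Psi:\mathcal U_2\to\mathcal U_3$ such that
\[
\Psi^*X_H=X_0+X_g+F,\qquad Ag=g,\qquad \|F\|_2\le e^{-c_0K}\eta ,
\]
where $c_0>0$ is a constant. It has an inverse $\Psi^{-1}:\mathcal U_1\to\mathcal U_2$, and $|I\circ\Psi^{-1}-I|\le4NT\mu$.
\end{lemma}

This is obtained by repeating the following step.

\begin{lemma}[Single perturbative iteration]\label{iterative}
Assume \eqref{setting1} and \eqref{setting2}. There is a constant $C_0$ with the following property. Let $C_0/K\le\alpha<\sigma/2$ and $\sigma\le3$. Let $G$ and $F$ be Hamiltonian vector fields with $\|G\|_\sigma\le2\eta$ and $\|F\|_\sigma\le\eta$. Then there is a Hamiltonian vector field $Y$, with $\|Y\|_\sigma\le2NT\|F\|_\sigma$, whose time-one map $\Phi$ satisfies
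\[
\Phi^*(X_0+G+F)=X_0+(G+AF)+F_+ ,\qquad \|F_+\|_{\sigma-2\alpha}\le\tfrac12\|F\|_\sigma .
\]
The vector field $F_+$ is Hamiltonian.
\end{lemma}

\begin{proof}
Set
\[
Z_i=S_{p_i}A_{p_1}\cdots A_{p_{i-1}}F,\qquad Y=\sum_iT_iZ_i,\qquad E_i=T_iX_0-p_i\cdot\partial_\theta .
\]
Then $\|Z_i\|_\sigma\le2\|F\|_\sigma$, which gives the bound on $Y$. By \eqref{eta}, $\|Y\|_\sigma\le2N/K\le\alpha/2$ if $C_0\ge4N$. The field $E_i$ has only angular components, equal to $T_i\omega(I)-p_i$. By (H1) and \eqref{setting2},
\[
\|E_i\|_3\le\frac3s\Big(\frac1K+\frac{3T\rho}\kappa\Big)\le\frac{12}{s\kappa K}.
\]
We apply \eqref{homological} to each $Z_i$. The resulting sum telescopes, and we find
\[
[X_0,Y]=\sum_i[T_iX_0,Z_i]=F-AF+\sum_i[E_i,Z_i].
\]
We insert this in the identity $\Phi^*X=X+\int_0^1(\Phi^t)^*[Y,X]\,dt$, with $X=X_0+G+F$, and use
\[
V-\int_0^1(\Phi^t)^*V\,dt=-\int_0^1(1-t)\,(\Phi^t)^*[Y,V]\,dt
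\]
with $V=F-AF$. This gives the required decomposition, with
\[
F_+=\int_0^1(\Phi^t)^*\Big(\big[Y,\,G+tF+(1-t)AF\big]-\sum_i[E_i,Z_i]\Big)dt .
\]
By \eqref{bracket}, \eqref{pull} and \eqref{eta},
\[
\|F_+\|_{\sigma-2\alpha}\le\frac4\alpha\Big(6NT\eta+\frac{24N}{s\kappa K}\Big)\|F\|_\sigma\le\frac{120N}{s\kappa\,\alpha K}\|F\|_\sigma .
\]
So we may take $C_0=240N/(s\kappa)$. Finally, $F_+$ is Hamiltonian because $\Phi$ is symplectic and $AF$ is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
Let $\ell=\lfloor K/(2C_0)\rfloor$ and $\alpha=1/(2\ell)$. We start from $G_0=0$ and $F_0=X_f$, and apply Lemma \ref{iterative} $\ell$ times. After $l$ steps we have
\[
\|F_l\|_{3-l/\ell}\le2^{-l}\eta,\qquad G_l=\sum_{i<l}AF_i,\qquad \|G_l\|_{3-l/\ell}\le2\eta ,
\]
so the hypotheses persist. The Hamiltonian of $G_\ell$ is a sum of averages, hence it is fixed by $A$. We take $\Psi=\Phi_0\circ\dots\circ\Phi_{\ell-1}$.

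The generating fields satisfy $\sum_l\|Y_l\|_2\le4NT\eta\le4N/K<1$. Therefore $\Phi_{\ell-1}^{-1}\circ\dots\circ\Phi_0^{-1}$ is defined on $\mathcal U_1$, takes its values in $\mathcal U_2$, and moves the actions by at most $4NT\eta\rho=4NT\mu$.
\end{proof}

\begin{corollary}[Direction of the drift]\label{drift}
Under the same assumptions, let $\mathcal R\subset\R^N$ be the orthogonal complement of $p_1,\dots,p_q$. Suppose that an orbit stays in $\mathcal Z_*$ between the times $t$ and $t'$, with $|t-t'|\le e^{c_0K}/K$. Then
\[
I(t)-I(t')=W^{-1}\xi+\zeta,\qquad \xi\in\mathcal R,\qquad |\zeta|\le9NT\mu .
\]
\end{corollary}

\begin{proof}
The function $g$ is invariant under each flow $\Theta_{\tau p_i}$, so $X_g^I\in W^{-1}\mathcal R$ by \eqref{noether}. Along the orbit, the derivative of $I\circ\Psi^{-1}$ is $X_g^I+F^I$. The integral of $F^I$ is at most $\mu/K\le T\mu$ in modulus. The change of variables contributes at most $8NT\mu$.
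\end{proof}

It matters that the error $\zeta$ is small in a norm without weights. We need two more facts, which are proved in Appendix \ref{applattice}. The first one provides the periodic vectors.

\begin{lemma}[Periodic approximation]\label{duality}
Let $\omega\in\R^N$, $K,\gamma>0$ and $0\le d<N$. Suppose that the vectors $k\in\Z^N$ with $|k|_1\le K$ and $|k\cdot\omega|\le\gamma$ span a space of dimension at most $d$. Then there are linearly independent $p_1,\dots,p_{N-d}\in\Z^N$ and real numbers $T_i$ such that $|T_i|\le N!/\gamma$ and $|p_i-T_i\omega|\le N!/K$.
\end{lemma}

The second one is the substitute for \eqref{energy}.

\begin{lemma}[Weighted projections]\label{projection}
Let $k_1,\dots,k_d\in\Z^N$ be linearly independent, with $|k_i|_1\le K$, and let $\mathcal R$ be their real span. Let $D$ be any diagonal matrix with positive entries, and let $\Pi$ be the projection onto $D\mathcal R$ along $\mathcal R^\perp$. Then
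\[
|\Pi x|\le d!\,K^{d-1}\max_i|k_i\cdot x|\qquad\text{for all }x\in\R^N .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{actions}]
Let $B=4N!$ and $c_1=\kappa/(4B^N)$, and let $\Gamma\ge B$ be a constant to be fixed below. Define
\[
K_d=B^dK,\qquad \rho_d=\Gamma^dK^{d(d+1)/2}\sqrt\mu,\qquad \gamma_{d+1}=N!\,K\rho_d .
\]
We write $\omega(t)=\omega(I(t))$ and, for $1\le d\le N$,
\[
\mathcal N_d(t)=\{k\in\Z^N:\ |k|_1\le K_d,\ |k\cdot\omega(t)|\le\gamma_d\}.
\]
The \emph{multiplicity} at time $t$ is the least $d\in\{0,\dots,N-1\}$ such that $\mathcal N_{d+1}(t)$ has rank at most $d$. If there is no such $d$, it is $N$.

From now on, $d$ is the smallest multiplicity which occurs on $[0,\bar t\,]$, and $t_*$ is a time at which it occurs. If $d\ge1$, it follows from the definition that
\begin{equation}\label{rank}
\operatorname{rank}\mathcal N_d(t)\ge d\qquad\text{for all }t\in[0,\bar t\,].
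\end{equation}

\emph{The case $d=N$.} By \eqref{rank} and Lemma \ref{projection}, in which $\Pi$ is now the identity, we have $|\omega(t)|\le N!\,K_N^{N-1}\gamma_N\le CR$ for all $t$. By (H1), this gives $|I(t)-I(0)|\le2CR/\kappa$. If $c$ is small, this case cannot occur when $|\omega(0)|\ge1$.

\emph{The case $d<N$.} Let $I^*=I(t_*)$, $\rho=\rho_d$ and $T=1/(K\rho)=N!/\gamma_{d+1}$. If $c$ is small, \eqref{setting1} holds. We apply Lemma \ref{duality} to $\omega^*$, with parameters $K_{d+1}$ and $\gamma_{d+1}$. It yields independent vectors $p_1,\dots,p_{N-d}$ with
\[
|T_i|\le T,\qquad |p_i-T_i\omega^*|\le\frac1{4K_d},
\]
so \eqref{setting2} holds too. Their orthogonal complement $\mathcal R$ has dimension $d$.

Let $J$ be the connected component of $t_*$ in $\{t\in[0,\bar t\,]:|I(t)-I^*|<c_1\rho\}$, and let $t\in J$. For $c$ small and $K_0$ large, Corollary \ref{drift} gives
\begin{equation}\label{decomp}
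I(t)-I^*=W^{-1}\xi+\zeta,\qquad\xi\in\mathcal R,\qquad|\zeta|\le9NT\mu .
\end{equation}
If $d=0$, then $\xi=0$ and $|I(t)-I^*|\le9N\rho/K$.

Suppose that $d\ge1$. For $k\in\mathcal N_d(t)$ we have
\[
|k\cdot p_i|\le T\,|k\cdot\omega(t)|+TK_d\,|\omega(t)-\omega^*|+\frac14\le\frac{N!}{\Gamma}+\frac{B^dc_1}{\kappa}+\frac14\le\frac34 .
\]
Since $k\cdot p_i$ is an integer, it vanishes, and $k\in\mathcal R$. By \eqref{rank}, the set $\mathcal N_d(t)$ contains a basis of $\mathcal R$. The same is true of $\mathcal N_d(t_*)$.

By (H1) and the mean value theorem, $\omega(t)-\omega^*=\pm D\,(I(t)-I^*)$, where $D$ is diagonal with entries in $[\kappa,1/\kappa]$. Let $\Pi$ be the projection onto $DW^{-1}\mathcal R$ along $\mathcal R^\perp$. It fixes $DW^{-1}\xi$, so \eqref{decomp} implies
\[
DW^{-1}\xi=\pm\big(\Pi\,\omega(t)-\Pi\,\omega^*\big)-\Pi D\zeta .
\]
We apply Lemma \ref{projection} with the positive diagonal matrix $DW^{-1}$. We use a basis contained in $\mathcal N_d(t)$ for $\omega(t)$, and a basis contained in $\mathcal N_d(t_*)$ for $\omega^*$ and $D\zeta$. The result is
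\[
\kappa\,|W^{-1}\xi|\le d!\,K_d^{d-1}\Big(2\gamma_d+\frac{K_d}{\kappa}|\zeta|\Big).
\]
Now $K^{d-1}\gamma_d=N!\,\rho/\Gamma$, and $K^dT\mu=K^{d-1}\mu/\rho\le\rho/K$.

In both cases $d=0$ and $d\ge1$ we have thus obtained
\[
|I(t)-I^*|\le C_1\Big(\frac1\Gamma+\frac1K\Big)\rho ,
\]
where $C_1$ depends neither on $\Gamma$ nor on $K$. We fix $\Gamma$ and $K_0$ so large that the right-hand side is at most $c_1\rho/2$, and we choose $c$ afterwards. Then $J$ is both open and closed in $[0,\bar t\,]$, so it is the whole interval. We conclude that
\[
|I(t)-I(0)|\le\rho_{N-1}=\Gamma^{N-1}RK^{-N}. \qedhere
\]
\end{proof}

\subsubsection{Confinement of the eccentricities}
We return to the planetary problem. As in \cite{Nek77,Nie96,BN20}, we use the angular momentum. The energy serves to eliminate the contribution of the heaviest planet.

\begin{lemma}[Stability of the eccentricities]\label{ecc}
Suppose that the masses are positive. Suppose that on $[0,\bar t\,]$ the solution is $\delta$-regular, with $\delta/2\le a_j\le2$ and $|a_j-a_j^0|\le R$ for all $j$, where $R\ge\eps$. Then $m_je_j^2\le C(\AMD^0+m'R)$ on this interval, with $C=C(N,\delta)$.
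\end{lemma}

\begin{proof}
Let $J$ be the index of the heaviest planet. The first sum in \eqref{ham} equals $-\sum_jm_j/(2a_j)$, and the second one is $O(\eps m')$. Conservation of $H$ therefore gives $m_J|a_J-a_J^0|\le Cm'R$. It follows that $|\Lambda_j-\Lambda_j^0|\le Cm'R$ for every $j$, including $j=J$. Since $\mathcal C$ is conserved, $\AMD\le\AMD^0+Cm'R$. On the other hand $\|\mathcal C\|\le\sum_j\Lambda_j(1-e_j^2)^{1/2}$, so $\AMD\ge\frac12\sum_j\Lambda_je_j^2$.
\end{proof}

\subsubsection{Proof of the main stability theorem}
(i) Assume first that all masses are positive. Let $t_1\le\bar t$ be the largest time such that $|I|\le1/4$ on $[0,t_1]$. On this interval the solution stays in the admissible set of Lemma \ref{initial}, and $|\omega(I(0))|=\nu\ge1$. We apply Theorem \ref{actions} with $K$ equal to a small constant times $\mu^{-1/(N(N+1))}$, and obtain
\[
|I(t)|\le C\sqrt\mu\,K^{N(N-1)/2}\le C\mu^{1/(N+1)} .
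\]
For $\mu$ small this is less than $1/4$, so $t_1=\bar t$. Since $a_j/a_j^0=(1+I_j/\nu_j)^2$, estimate \eqref{axes} follows.

If some masses vanish, we replace them with positive masses tending to zero and keep the same initial condition. The solutions of \eqref{motion} converge uniformly on the compact interval $[0,\bar t\,]$, so they are eventually $(\delta/2)$-regular there. The corresponding values of $\mu$ and $n_{\min}$ converge too. The constants do not depend on the masses, so we may pass to the limit, after halving $c$.

(ii) Here $\eps\le\mu\le C\eps$. Suppose that $|a_j-a_j^0|\le\delta/2$ and $e_j\le\delta/2$ for all $j$. The ellipses then lie in spherical shells at distance at least $3\delta/2$ from one another, while $a_j<3/2$. So the configuration is $\delta$-regular, with strict inequalities.

If $c$ is small, these two bounds hold at $t=0$, by \eqref{amd} and the last inequality in the proof of Lemma \ref{ecc}. They also hold on any interval $[0,\bar t\,]\subset[0,t_{\max}]$ on which the solution is $\delta$-regular. This follows from (i), from Lemma \ref{ecc} with $R=C\eps^{1/(N+1)}$, and from \eqref{amd}. By continuity, the solution exists and is $\delta$-regular up to the time $t_{\max}$. The bound on the eccentricities is that of Lemma \ref{ecc}. \qed

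\section{Weakly convex systems}\label{weakly}
\subsection{Motivation}
The classical estimates depend on the condition number of the Hessian of the integrable part. If its eigenvalues range from $\chi$ to $1$, the explicit threshold of \cite{Pos93} asks for a perturbation smaller than a multiple of $\chi^{2N+1}$. When the integrable part is a sum of functions of one action each, as in celestial mechanics, Theorem \ref{actions} gives a power of $\chi$ which does not depend on $N$.

\subsection{Hamiltonian framework}
Let $\mathcal I=\mathcal I_1\times\dots\times\mathcal I_N$ be a product of intervals. With the standard symplectic form, consider
\begin{equation}\label{weakham}
H(I,\theta)=\sum_{j=1}^N\chi_j\,h_j(I_j)+\eps f(I,\theta),\qquad 0<\chi\le\chi_j\le1 .
\end{equation}
We assume that $h_j$ and $f$ are real-analytic and extend to the complex $2s$-neighbourhood of $\mathcal I\times\T^N$, where $|f|\le1$ and $|h_j''|\le1/\kappa$. We also assume that $h_j''\ge\kappa$ on $\mathcal I_j$.

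\subsection{Stability over exponentially long times}
\begin{theorem}[Stability under weak convexity]\label{weak}
There are $c,C,K_0>0$, depending only on $N$, $\kappa$ and $s$, with the following property. If $K\ge K_0$ and $\sqrt\eps\,K^{N(N+1)/2}\le c\chi$, then every orbit of \eqref{weakham} satisfies
\[
|I_j(t)-I_j(0)|\le C\,\frac{\sqrt\eps}{\chi_j}\,K^{N(N+1)/2}\qquad\text{for }0\le t\le e^{cK}/\chi ,
\]
as long as its actions remain in $\mathcal I$.
\end{theorem}

\begin{proof}
Put $\nu_j=\chi_j/\chi\in[1,1/\chi]$, $J_j=\nu_jI_j$ and $w_j=1/\nu_j$. In the time $\chi t$ we have a weighted system with actions $J_j$. Its frequencies are $\nu_jh_j'(J_j/\nu_j)$, and their derivatives are $h_j''(J_j/\nu_j)$. By Cauchy's inequalities, the components of the perturbing field are bounded by $\eps/(s\chi^2)$. So $\mathcal I\times\T^N$ is $(\kappa,s,\eps/(s\chi^2))$-admissible, and Theorem \ref{actions} applies.
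\end{proof}

In particular, let $\chi=\eps^\alpha$ with $\alpha<1/2$, and let $0<\sigma<1/2-\alpha$. For $\eps$ small, the actions vary by $O(\eps^{1/2-\alpha-\sigma})$ during a time $\exp(c\,\eps^{-2\sigma/(N(N+1))})$.

\section{An example of instability}\label{examples}
We now show that the quantity $\sqrt\eps/\chi$ in Theorem \ref{weak} cannot be improved, apart from the power of $K$. We take $N=3$; for larger $N$ one adds uncoupled rotators. Write $\theta=(q,\varphi)\in\T\times\T^2$, and let
\begin{equation}\label{exham}
H=\frac{I_1^2}2+\frac\chi2\big(I_2^2+I_3^2\big)-\eps\,U(q,\varphi),
\end{equation}
where
\[
U=\lambda^2V(\varphi)^2(1-\cos q),\qquad V(\varphi)=3-\cos\varphi_1-\cos\varphi_2 .
\]

\begin{theorem}[Optimality]\label{example}
There are absolute constants $\lambda,\chi_0,C>0$ with the following property. For all $\eps>0$ and $0<\chi\le\chi_0$, the system \eqref{exham} has an orbit which satisfies $|I|\le11\sqrt\eps/\chi$ and
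\[
\|I(t)-I(t')\|\ge\frac{\sqrt\eps}{2\chi}\qquad\text{for some }t,t'\text{ with }|t-t'|\le\frac{C}{\chi^2\sqrt\eps}.
\]
\end{theorem}

For $\chi=\eps^\alpha$ with $0<\alpha\le1/2$, this is a drift of order $\eps^{1/2-\alpha}$ in polynomial time. For $\alpha>1/2$, we apply the theorem to the smaller perturbation $-\chi^2U$ and obtain a drift of order one in polynomial time. Together with Theorem \ref{weak}, this places the transition at $\alpha=1/2$.

The construction is variational, in the spirit of Bessi's treatment of Arnold's example \cite{Bes96}. In the time $\tau=\sqrt\eps\,t$, the system has the Lagrangian
\[
\mathcal L=\frac{\dot q^2}2+\frac{\|\dot\varphi\|^2}{2\chi}+U ,
\]
and $I_1=\sqrt\eps\,\dot q$, $(I_2,I_3)=\sqrt\eps\,\dot\varphi/\chi$. We lift it to $\R^3$ and work at the energy $E=1/(2\chi)$. By the Maupertuis principle \cite[\S45]{Arn89}, the orbits are the geodesics of the complete metric $2(E+U)(dq^2+\|d\varphi\|^2/\chi)$. The associated distance $\mathsf d$ is the minimum of $\int(\mathcal L+E)\,d\tau$ over curves of arbitrary duration, and the minimum is attained on orbits of energy $E$.

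Consider a curve along which $\varphi$ goes from $x$ to $x'\ne x$, and let $u=(x'-x)/\|x'-x\|$. Then
\begin{equation}\label{split}
\int(\mathcal L+E)\,d\tau=\frac{\|x'-x\|}\chi+\mathcal S,\qquad
\mathcal S=\int\Big(\frac{\|\dot\varphi-u\|^2}{2\chi}+\frac{\dot q^2}2+U\Big)d\tau .
\end{equation}
The following estimate is proved in Appendix \ref{appdist}.

\begin{lemma}[Cost of one turn]\label{cost}
There is an absolute constant $C_2$ such that, for $\lambda\ge1$, $\chi\le\lambda^{-2}$ and $\|x'-x\|\ge3$,
\[
\Big|\,\mathsf d\big((-\pi,x),(\pi,x')\big)-\frac{\|x'-x\|}\chi-4\lambda V(x)-4\lambda V(x')\Big|\le C_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{example}]
Let $n=\lceil1/\chi\rceil$. Define $o_0=0$ and $o_{i+1}=o_i+2\pi(n,i)$ for $0\le i\le n$, and let $\Delta_i\subset\R^2$ be the closed unit disc centred at $o_i$. We minimize
\[
\sum_{i=0}^n\mathsf d(P_i,P_{i+1}),\qquad P_i=\big((2i-1)\pi,\,x_i\big),
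\]
over $x_i\in\Delta_i$, keeping $x_0=o_0$ and $x_{n+1}=o_{n+1}$ fixed. Let $u_i$ be the unit vector in the direction of $x_{i+1}-x_i$.

\emph{The minimum is interior.} For every choice of the points $x_i$, two consecutive vectors $x_{i+1}-x_i$ differ by at most $2\pi+4$ and have length at least $n$. Hence $\|u_i-u_{i-1}\|\le21\chi$. So the function
\[
x_i\mapsto\big(\|x_i-x_{i-1}\|+\|x_{i+1}-x_i\|\big)/\chi
\]
is $21$-Lipschitz on $\Delta_i$. Moreover $V(o_i)=1$, while $V\ge7/5$ on $\partial\Delta_i$. By Lemma \ref{cost}, moving $x_i$ from $\partial\Delta_i$ to $o_i$ changes the sum by at most $21+4C_2-16\lambda/5$. We fix $\lambda$ so large that this number is negative. Then, at the minimum, each $x_i$ is interior to $\Delta_i$.

\emph{There are no corners.} Join consecutive points $P_i$ by minimizing orbits. By the first variation formula, $\dot\varphi$ is continuous at $P_i$. By conservation of energy, so is $|\dot q|$. It remains to check the sign of $\dot q$.

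The reflection in the plane $q=(2i-1)\pi$ is an isometry. Suppose that the segment arriving at $P_i$ met this plane at an earlier time. It would do so transversally, because the plane is totally geodesic and does not contain $P_{i-1}$. Reflecting the rest of the segment would then give a minimizer with a corner, which is impossible. Therefore $\dot q\ge0$ on arrival at $P_i$. For the same reason $\dot q\ge0$ on departure. The segments thus form a single orbit.

\emph{Estimates.} Since $U\le50\lambda^2\le50/\chi$, conservation of energy gives $\chi\dot q^2+\|\dot\varphi\|^2\le101$. This implies the bound on $|I|$. It also shows that each segment lasts at least one unit of time, if $\chi_0$ is small.

By \eqref{split} and Lemma \ref{cost}, we have $\int\|\dot\varphi-u_i\|^2d\tau\le C\chi$ on the $i$-th segment. So $\|\dot\varphi-u_i\|\le C\sqrt\chi$ at some time on it. The vectors $u_0$ and $u_n$ are within $O(\chi)$ of $(1,0)$ and $(1,1)/\sqrt2$, whose distance exceeds $3/4$. For $\chi_0$ small, $\dot\varphi$ therefore varies by at least $1/2$ along the orbit.

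Finally $\mathcal L\ge0$, so the total duration in the time $\tau$ is at most $2\chi\sum_i\mathsf d(P_i,P_{i+1})\le Cn^2$. Returning to the original variables completes the proof.
\end{proof}

\noindent\textbf{Remark.} In the example, the drift takes place when the slow frequencies are comparable with the libration frequency of the pendulum. In the planetary problem, $\sqrt\mu$ is heuristically the ratio of the fastest possible libration frequency to the slowest mean motion. This suggests that $\mu$ is the right small parameter in Theorem \ref{main} as well. We have not proved this for the Newtonian interaction.

\appendix
\section{Proof of Lemmas \ref{duality} and \ref{projection}}\label{applattice}
\begin{proof}[Proof of Lemma \ref{duality}]
We use Mahler's theorem \cite[Ch.~VIII.5]{Cas59}. Let $\lambda_i$ and $\lambda_i^*$ be the successive minima, with respect to $\Z^N$, of a symmetric convex body in $\R^N$ and of its polar body. Then $\lambda_i\lambda^*_{N+1-i}\le N!$ for all $i$.

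Take the body $\{x:|x|_1\le K,\ |x\cdot\omega|\le\gamma\}$. By hypothesis $\lambda_{d+1}\ge1$, so $\lambda^*_{N-d}\le N!$. The polar body is the convex hull of the cube $\{|x|\le1/K\}$ and of the segment with endpoints $\pm\omega/\gamma$. It is therefore contained in
\[
\{\tau\omega+x:\ |\tau|\le1/\gamma,\ |x|\le1/K\}.
\]
The dilate of this set by the factor $N!$ contains $N-d$ independent integer vectors, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{projection}]
The formula below is the one in \cite{BT90}; we include its proof. Let $Q$ be the $d\times N$ matrix with rows $k_i$, let $Q_j$ be its $j$-th column, and let $b=Qx$. Then
\[
\Pi x=DQ^{\mathsf T}(QDQ^{\mathsf T})^{-1}b .
\]
Fix $j$, and let $Q(\tau)$ be the matrix obtained from $Q$ by replacing $Q_j$ with $Q_j+\tau b$. Since $Q(\tau)DQ^{\mathsf T}=QDQ^{\mathsf T}+\tau D_j\,b\,Q_j^{\mathsf T}$, we have
\[
\det\big(Q(\tau)DQ^{\mathsf T}\big)=\det\big(QDQ^{\mathsf T}\big)\,\big(1+\tau(\Pi x)_j\big).
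\]
We expand both determinants by the Cauchy--Binet formula and compare the coefficients of $\tau$. This gives
\[
(\Pi x)_j=\frac{\sum_{\mathcal B\ni j}D_{\mathcal B}\,\det Q_{\mathcal B}\,\det Q_{\mathcal B}^{\,b}}{\sum_{\mathcal B}D_{\mathcal B}\,(\det Q_{\mathcal B})^2}.
\]
Here $\mathcal B$ runs over the sets of $d$ column indices, and $D_{\mathcal B}=\prod_{l\in\mathcal B}D_l>0$. The matrix $Q_{\mathcal B}$ is the corresponding square submatrix of $Q$, and $Q_{\mathcal B}^{\,b}$ is obtained from it by replacing $Q_j$ with $b$.

Since $\det Q_{\mathcal B}$ is an integer, $|\det Q_{\mathcal B}|\le(\det Q_{\mathcal B})^2$. Hence
\[
|(\Pi x)_j|\le\max_{\mathcal B\ni j}|\det Q_{\mathcal B}^{\,b}|\le d!\,K^{d-1}|b| . \qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{cost}}\label{appdist}
Let $g(q)=4(1-|\cos(q/2)|)$. Then $g(\pm\pi)=4$, $g(0)=0$ and $0\le g\le4\sin^2(q/2)$. Since $U=2\lambda^2V^2\sin^2(q/2)$, along any curve we have
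\begin{equation}\label{amgm}
\frac{\dot q^2}2+U\ge2\lambda V\,|\sin(q/2)|\,|\dot q|\ge\lambda V\,\Big|\frac{d}{d\tau}g(q)\Big| .
\end{equation}
We also recall that $1\le V\le5$ and $\|\nabla V\|\le2$. By \eqref{split}, it suffices to estimate the minimum of $\mathcal S$.

\emph{Lower bound.} We cut the curve at a time at which $q=0$, and integrate \eqref{amgm} by parts on each piece. This gives
\[
\mathcal S\ge4\lambda\big(V(x)+V(x')\big)-2\lambda\int g(q)\,\big(1+\|\dot\varphi-u\|\big)\,d\tau .
\]
We have $\int g\le2\lambda^{-2}\mathcal S$, $\int g^2\le8\lambda^{-2}\mathcal S$ and $\int\|\dot\varphi-u\|^2\le2\lambda^{-2}\mathcal S$. By the Cauchy--Schwarz inequality, the last integral in the display is at most $6\lambda^{-2}\mathcal S$. Hence $(1+12/\lambda)\,\mathcal S\ge4\lambda(V(x)+V(x'))$, and so
\[
\mathcal S\ge4\lambda\big(V(x)+V(x')\big)-480 .
\]

\emph{Upper bound.} Let $l=\|x'-x\|$, and take $\varphi=x+\tau u$ for $0\le\tau\le l$. On $[0,(l-1)/2]$, let $q$ solve
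\[
\dot q=2\lambda V(\varphi)\,|\sin(q/2)|,\qquad q(0)=-\pi .
\]
Then equality holds in \eqref{amgm}, $g(q)$ decreases, and $|q|\le\pi e^{-2\lambda\tau/\pi}$. Integrating by parts and using $g\le q^2$, we see that this piece contributes at most
\[
4\lambda V(x)+2\lambda\int q^2\,d\tau\le4\lambda V(x)+\pi^3/2 .
\]
On $[(l+1)/2,l]$ we solve the same equation backwards from $q(l)=\pi$, and this piece contributes at most $4\lambda V(x')+\pi^3/2$.

On the remaining unit interval we interpolate $q$ linearly. Since $l\ge3$, we have $|q|\le\pi e^{-2\lambda/\pi}$ there. This piece contributes $O(\lambda^2e^{-4\lambda/\pi})$, which is bounded uniformly in $\lambda\ge1$. \qed

\end{document}
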